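\documentclass[10pt,leqno]{article}
\usepackage[vmargin=2.7cm,hmargin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Assumptions}{Assumptions}
\renewcommand{\theAssumptions}{\Alph{Assumptions}}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\E{\mathbb E}\def\P{\mathbb P}\def\d{\mathrm d}\def\e{\mathrm e}
\def\L{\mathscr L}\def\K{\mathscr K}\def\G{\mathscr G}
\def\X{\mathcal X}\def\EE{\mathcal E}\def\A{\mathcal A}
\def\nn{\nabla}\def\DD{\Delta}\def\pp{\partial}\def\vv{\varepsilon}
\allowdisplaybreaks

\title{\bf Arbitrarily Weak Noise Prevents Blow-up in Distribution-Path Dependent Navier--Stokes Equations}
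\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional Navier--Stokes equations in which the advecting field is sampled from the path law of the solution, independently of the driving noise. Without noise these are the usual Navier--Stokes equations. We prove that additive noise of any positive strength, even a spatially constant Brownian motion, yields global smooth solutions with probability one for all smooth data and forces. The solution is unique in law if the noise is non-degenerate. The proof rests on an a priori bound for chains of Oseen systems. The same bound shows that the Navier--Stokes equations on the torus become globally regular when the advecting field is translated by an irrational vector, or by an arbitrarily small Brownian motion.
\end{abstract}

\section{Introduction}

Let $\T^3=\R^3/\Z^3$ and let $\Pi$ be the Leray projection. A central question of stochastic fluid mechanics \cite{Fl} is whether noise can keep the solutions of the Navier--Stokes equations
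\begin{equation}\label{NS}
\pp_tU+\Pi(U\cdot\nn U)=\DD U+f,\qquad U(0)=\varphi,
\end{equation}
smooth. The question has become concrete since OpenAI \cite{OAI} constructed a smooth force for which the solution starting from rest blows up; see also \cite{LR}.

Ren, Tang and Wang \cite{RTW} studied transport type SPDEs whose coefficients depend on the path and on the law of the solution, and showed that a superlinear noise excludes blow-up almost surely. They presented this as a step towards a physically meaningful noise with the same effect. The results for large three-dimensional flows now fall mainly into two groups. Those that hold with probability one use a noise growing superlinearly in a norm strong enough to detect the singularity \cite{Ba,BMX,BZZ}. Those with linear noise hold with high probability, for an intensity that is large in terms of the data \cite{Ag,FL,GV}. The strongest of these is Agresti's theorem \cite{Ag} for transport noise. For additive noise, partial regularity is known \cite{FR}.

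In this paper we show that dependence on the law allows the simplest noise to prevent blow-up almost surely. We study
\begin{equation}\label{DD}
\begin{cases}
\d u+\Pi(\tilde u\cdot\nn u)\,\d t=(\DD u+f)\,\d t+\d Z(t),\qquad u(0)=\varphi,\\
\L_{\tilde u}=\L_u,\qquad \tilde u\ \text{is independent of}\ Z,
\end{cases}
\end{equation}
where $Z$ is a Wiener process and $\L$ denotes the law on path space. Thus the fluid is carried by an environment that has the same statistics as the fluid itself. The fields $u$ and $\tilde u$ are not independent, and for $Z=0$ both equal the solution of \eqref{NS}. This form of distribution dependence was introduced for SDEs with Lipschitz coefficients by Detering, Fouque and Ichiba \cite{DFI}, under the name of directed chain equations. For \eqref{DD} there are three difficulties.

\begin{enumerate}[label=\textbf{(\alph*)}]
\item\label{da} The nonlinearity is neither smoothed nor truncated, so the energy is supercritical. A weak smooth noise is negligible at the scales where a singularity forms.
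\item\label{db} Unfolding the constraint on $\tilde u$ gives an infinite chain of fluids, each advected by the next. The noise occasionally makes one of them close to a bounded field, but only in a supercritical norm. Such closeness does not imply regularity.
\item\label{dc} We obtain no moments of strong norms, so Gr\"onwall's inequality does not give uniqueness.
\end{enumerate}

We first treat deterministic chains, and then give two applications.
\begin{itemize}
\item Theorem \ref{T1} bounds the last member of a chain pointwise, provided that from time to time a member has small local Reynolds number on a \emph{finite} range of scales. This deals with \ref{da} and \ref{db}.
\item Theorem \ref{T2} gives global smooth solutions of \eqref{DD}. Difficulty \ref{dc} is handled by a coupling that contracts superlinearly. Theorem \ref{T3} concerns a single fluid whose advecting field is displaced by a small noise.
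\end{itemize}

\subsection{A general framework}

Let $H^s$ be the space of divergence-free vector fields in $W^{s,2}(\T^3)$. Fix $T>0$. We write $L^pL^q$ for the mixed norm, time first, over $[0,T]\times\T^3$ or over an indicated cylinder, and set
$$\|w\|_\EE=\|w\|_{L^\infty L^2}+\|w\|_{L^2H^1}.$$

\begin{defn}
Let $K\ge2$. An \emph{Oseen triple of size $K$} consists of $v,w\in C([0,T];H^2)$ and $F\in L^2L^6$ such that
\begin{equation}\label{OS}
\pp_tw+\Pi(v\cdot\nn w)=\DD w+\Pi F,\qquad w(0)=0,\qquad \|v\|_\EE+\|w\|_\EE+\|F\|_{L^2L^6}\le K.
\end{equation}
All three fields are extended by zero to negative times.
\end{defn}

Fix $t\in(0,T]$. For $x\in\T^3$ and $0<r\le1/4$, let $Q_r(x)=(t-r^2,t)\times B_r(x)$ and define the local Reynolds number
$$D(v,x,r)=r^{-1}\|v\|_{L^2L^3(Q_r(x))}.$$
Let $\theta\in(0,1/4]$ and $c_0>0$ be the absolute constants chosen in Section \ref{S2}. A real number $k\ge1$ is called \emph{quiet for $(v,x)$} if $D(v,x,\theta^k)\le\theta^7$.

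\begin{Assumptions}
Let $x\in\T^3$, $a>0$, and let $m_0\ge1$ be an integer.
\begin{enumerate}[label=$(A_\arabic*)$]
\item\label{A1} For each $n\ge0$, $(v_n,w_n,F_n)$ is an Oseen triple of size $K_n$.
\item\label{A2} There is a path $\xi:[0,T]\to\R^3$ such that, for $n\ge1$, $s,s'\in[0,T]$ and $y\in\T^3$,
$$|v_{n-1}(s,y)|\le|w_n(s,y+\xi(s))|+K_n,\qquad|\xi(s)-\xi(s')|\le K_n|s-s'|^{0.495}.$$
\item\label{A3} Put $x_n=x+n\xi(t)$. Call $n$ an \emph{anchor} if every $k\in[a,30a]$ is quiet for $(v_n,x_n)$, and $c_0\log K_{n-i}\le2^ia$ for $0\le i\le n$. For every integer $m\ge m_0$, the interval $[m,5m/4]$ contains an anchor.
\end{enumerate}
\end{Assumptions}

\begin{thm}\label{T1}
There is an absolute constant $C$ such that \ref{A1}--\ref{A3} imply
$$|w_0(t,x)|\le(1+T)\exp(C\,3^{m_0}a).$$
\end{thm}

\begin{rem}
The proof has two steps.
\begin{description}
\item[Step 1: one link.] Suppose that the scales in $[a,b]$ are quiet for the drift. The scaled size of $w$ is at most about $\theta^{-a}$ at the scale $a$. It decays at a rate close to $1$ across $[a,b]$, and beyond $b$ it grows at a rate of at most $1/2$. So $w$ is itself quiet on roughly $[2a,3b-4a]$. The decay estimate is a linear form of the iteration of Caffarelli, Kohn and Nirenberg \cite{CKN}; see also \cite{Ku}.
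\item[Step 2: the chain.] The quiet interval moves to finer scales, but its right end moves at a larger exponential rate than its left end. Hence the intervals that come from different anchors overlap, and together they cover all fine scales. This widening is the new ingredient.
\end{description}
\end{rem}

\subsection{Distribution-path dependent Navier--Stokes equations}

Let $\{e_i\}_{i\ge1}$ be an orthonormal basis of $H^0$ with $-\DD e_i=\lambda_ie_i$, where $e_1,e_2,e_3$ are the constant fields. Let
$$Z(t)=\sum_{i\ge1}\sigma_i\beta_i(t)e_i$$
with independent real Brownian motions $\beta_i$. The mode $e_i$ is \emph{forced} if $\sigma_i\ne0$.

\begin{defn}
A \emph{solution} of \eqref{DD} consists of a probability space carrying $Z$ and two random variables $u,\tilde u$ with values in $C([0,\infty);H^3)$, such that the second line of \eqref{DD} holds and the first holds almost surely in integrated form.
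\end{defn}

Solutions are thus weak in the probabilistic sense, as in \cite{DFI}, and strong in the PDE sense.

\begin{Assumptions}
The data $\varphi$ and $f$ are deterministic.
\begin{enumerate}[label=$(B_\arabic*)$]
\item\label{B1} With $s=3$, we have $\varphi\in H^s$, $f\in L^2_{\rm loc}([0,\infty);H^{s-1})$ and $\sum_i\sigma_i^2(1+\lambda_i)^s<\infty$.
\item\label{B2} The three constant modes are forced, or all the other modes are forced.
\item\label{B3} There are $c,\gamma>0$ such that $|\sigma_i|\ge c(1+\lambda_i)^{-\gamma}$ for all $i$.
\end{enumerate}
\end{Assumptions}

None of these conditions relates the size of the noise to the size of the data.

\begin{thm}\label{T2}
Assume \ref{B1}.
\begin{enumerate}[label={\bf(\roman*)}]
\item\label{i} If \ref{B2} holds, then \eqref{DD} has a solution such that, for every $T>0$ and some $C>0$ depending on $T$, the data and the noise,
\begin{equation}\label{TAIL}
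\P\Big(\sup_{t\le T}\|u(t)\|_{H^3}>\rho\Big)\le C(\log\log\rho)^{-6},\qquad\rho\ge16.
\end{equation}
\item\label{ii} If \ref{B1} holds for every $s$, then every solution lies almost surely in $C([0,\infty);H^s)$ for every $s$.
\item\label{iii} If \ref{B3} holds, then the law of $(u,\tilde u,Z)$ is unique.
\item\label{iv} If \eqref{NS} has a solution $U\in C([0,T];H^3)$, then every solution of \eqref{DD} satisfies
$$\sup_{t\le T}\E\|u(t)-U(t)\|_{L^2}^2\le T\exp\big(\|U\|_{L^2L^\infty}^2\big)\sum_i\sigma_i^2 .$$
\end{enumerate}
\end{thm}

The second application involves one fluid and no distribution. Given a path $\xi$ in $\R^3$, consider
\begin{equation}\label{SH}
\pp_tu+\Pi\big(u(t,\cdot+\xi(t))\cdot\nn u\big)=\DD u+f,\qquad u(0)=\varphi.
\end{equation}
This equation has the same energy identity as \eqref{NS}, and its Fourier interaction coefficients have the same moduli. Translated advecting velocities were considered for the inviscid Burgers equation in \cite{GY}.

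\begin{thm}\label{T3}
Let $\xi:[0,\infty)\to\R^3$ be locally H\"older continuous with exponent $0.495$, and let $\varphi,f$ be as in \ref{B1}. Then \eqref{SH} has a unique maximal solution $u\in C([0,\tau);H^3)$, $\tau>0$. If $\tau<\infty$, then $\xi(\tau)\in\Q^3$.
\end{thm}

\begin{rem}
We know of no earlier result in which an arbitrarily weak additive noise gives almost sure regularity, for all data, for an equation that reduces to \eqref{NS} without noise. The form of the distribution dependence matters. If $\tilde u$ is replaced by $\E u$, in the spirit of \cite{DHL}, then $\E u$ solves \eqref{NS} and the noise has no effect on blow-up.

Both theorems change the advecting field. They do not decide whether the classical stochastic equation, with $\tilde u=u$, is almost surely regular. Viscosity is essential to the proofs, so the inviscid models of \cite{RTW} are not covered.
\end{rem}

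The following examples show that there is a singularity to prevent. They are the only place where we use \cite[Theorem 1.1]{OAI}, which states the following. There are a force in $C_c^\infty((0,\infty)\times\R^3)$ and a smooth solution of the Navier--Stokes equations on $[0,1)\times\R^3$, with zero initial velocity and support in a fixed compact set, whose velocity is unbounded as $t\uparrow1$. We rescale this solution into the unit cube, periodize it and project the force. This gives a smooth force $f_*$ on $\T^3$ and a solution $U_*$ of \eqref{NS} with $\varphi=0$ that is unbounded near a finite time $T_*$.

\begin{Example}
Let $\varphi=0$, $f=f_*$ and $Z=\vv\beta$, where $\beta$ is a Brownian motion in $\R^3$, viewed as a constant field. For $\vv=0$, equation \eqref{DD} has no solution, because \ref{iv} forces $u=U_*$ on $[0,T_*)$. For every $\vv\ne0$ it has a global solution that is smooth in space, by \ref{i} and \ref{ii}.
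\end{Example}

\begin{Example}
Let $\xi=\vv\beta$ with $\vv\ne0$. Points are polar for $\beta$, so almost surely $\xi(t)\notin\Q^3$ for all $t>0$. Hence, on a single event of probability one, \eqref{SH} is globally well posed for all $\varphi$ and $f$ as in \ref{B1}.

For a constant shift, \eqref{SH} is globally well posed for all such data \emph{if and only if} $\xi\notin\Q^3$. Indeed, if $q\xi\in\Z^3$ for an integer $q\ge1$, then $qU_*(q^2t,qx)$ is invariant under translation by $\xi$. It therefore solves \eqref{SH} with the force $q^3f_*(q^2t,qx)$, and it blows up.
\end{Example}

Section \ref{S2} treats a single Oseen system. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{A single Oseen system}\label{S2}

Let $(v,w,F)$ be an Oseen triple of size $K$, and fix $(t,x)$. Let $p$ be the mean-zero solution of $-\DD p=\pp_i\pp_j(v_iw_j)$, so that $\Pi(v\cdot\nn w)=v\cdot\nn w+\nn p$. Write $Q_r=Q_r(x)$ and $D(r)=D(v,x,r)$, and let $p_{B_r}$ be the spatial mean of $p$ over $B_r(x)$. For a parameter $\theta\in(0,1/4]$, set
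\begin{align*}
E(r)&=r^{-1/2}\big(\|w\|_{L^\infty L^2(Q_r)}+\|\nn w\|_{L^2L^2(Q_r)}\big)+\theta^{-4}Kr,\\
P(r)&=r^{-3/2}\|p-p_{B_r}\|_{L^1L^2(Q_r)},\qquad\Phi(r)=E(r)+\theta^{-4}P(r).
\end{align*}
Sobolev's inequality on $B_r$ gives $\|w\|_{L^2L^6(Q_r)}\le Cr^{1/2}E(r)$. By H\"older's inequality,
\begin{equation}\label{HO}
\|w\|_{L^2L^3(Q_r)}\le CrE(r),\qquad\big\||v||w|\big\|_{L^1L^2(Q_r)}\le Cr^{3/2}D(r)E(r).
\end{equation}

\begin{lem}\label{L1}
There is an absolute constant $C_0$, independent of $\theta$, such that
$$\Phi(\theta r)\le C_0\big(\theta+\theta^{-6}D(r)\big)\Phi(r),\qquad0<r\le1/4.$$
\end{lem}

\begin{proof}
Write $D,E,P$ for the values at $r$. Map $Q_r$ to $Q_1=(-1,0)\times B_1(0)$, multiplying $v$ and $w$ by $r$, $p$ by $r^2$ and $\Pi F$ by $r^3$. We keep the letters $v,w,p$ and call the new force $G$. The scaled norms in $D$, $E$ and $P$ are unchanged, and
$$\|G\|_{L^1L^2(Q_1)}=r^{-1/2}\|\Pi F\|_{L^1L^2(Q_r)}\le Cr^{3/2}\|F\|_{L^2L^6}\le C\theta^4E.$$

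Let $0\le\chi\le1$ be a fixed smooth function that equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. Put
$$\psi(s,y)=\chi(s,y)(\theta^2-s)^{-3/2}\exp\Big(-\frac{|y|^2}{4(\theta^2-s)}\Big).$$
Then $\psi\ge C^{-1}\theta^{-3}$ on $Q_\theta$. On $Q_1$ we have $\psi\le C\theta^{-3}$, $|\nn\psi|\le C\theta^{-4}$ and $|(\pp_s+\DD)\psi|\le C$, the last because $(\pp_s+\DD)\psi=0$ on $Q_{1/2}$. Testing the equation with $2\psi w$ gives, for $s_0\in(-1,0]$,
\begin{align*}
&\int|w(s_0)|^2\psi(s_0)+2\int_{-1}^{s_0}\!\!\int|\nn w|^2\psi\\
&\qquad=\int_{-1}^{s_0}\!\!\int\Big\{|w|^2(\pp_s+\DD)\psi+\big(|w|^2v+2(p-p_{B_1})w\big)\cdot\nn\psi+2\psi\,w\cdot G\Big\}.
\end{align*}
By \eqref{HO}, the right side is at most $CE^2+C\theta^{-4}E(DE+P)$. The last term in the definition of $E(\theta r)$ is at most $\theta E$. Hence $E(\theta r)^2\le C\theta^2E^2+C\theta^{-2}E(DE+P)$, and Young's inequality yields
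\begin{equation}\label{E1}
E(\theta r)\le C\theta E+C\theta^{-3}(DE+P).
\end{equation}

Next, write $p=p_1+p_2$ in $B_1$, where $p_1=(-\DD_{\R^3})^{-1}\pp_i\pp_j(1_{B_1}v_iw_j)$. By Plancherel's theorem and \eqref{HO}, $\|p_1\|_{L^1L^2(Q_1)}\le CDE$. The function $p_2$ is harmonic in $B_1$, so at each time
$$\|p_2-(p_2)_{B_\theta}\|_{L^2(B_\theta)}\le C\theta^{5/2}\|\nn p_2\|_{L^\infty(B_{1/2})}\le C\theta^{5/2}\|p_2-p_{B_1}\|_{L^2(B_1)}.$$
Therefore $P(\theta r)\le C\theta P+C\theta^{-3/2}DE$. Multiplying by $\theta^{-4}$ and adding \eqref{E1} proves the lemma.
\end{proof}

We now fix $\theta\in(0,1/4]$ with $2C_0\theta\le\theta^{0.99}$. From here on, absolute constants may depend on $\theta$. For real $k\ge1$, write $E_k=E(\theta^k)$ and $\Phi_k=\Phi(\theta^k)$. Lemma \ref{L1} gives
\begin{equation}\label{DEC}
\Phi_{k+1}\le\theta^{0.99}\Phi_k\qquad\text{if $k$ is quiet for $(v,x)$}.
\end{equation}
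Without any smallness, for $h\ge0$ we have
\begin{equation}\label{TRIV}
E_{k+h}\le\theta^{-h/2}E_k,\qquad\Phi_{k+h}\le\theta^{-3h/2}\Phi_k,\qquad\Phi_k\le CK^2\theta^{-k}.
\end{equation}
The first two bounds follow from the inclusion of cylinders. The third follows from \eqref{OS} and the Calder\'on--Zygmund estimate $\|p\|_{L^1L^3}\le C\|v\|_{L^2L^6}\|w\|_{L^2L^6}$.

We choose $c_0$ so large that, for all $K\ge2$,
\begin{equation}\label{C0}
k\ge c_0\log K\quad\Longrightarrow\quad k\ge200\ \text{ and }\ CK^2\le\theta^{-k/100}
\end{equation}
for each of the absolute constants $C$ in the next two proofs. Let $v'$ be a field, equal to zero at negative times, and let $\xi$ be a path, such that for $s,s'\in[0,T]$,
\begin{equation}\label{LINK}
|v'(s,y)|\le|w(s,y+\xi(s))|+K,\qquad|\xi(s)-\xi(s')|\le K|s-s'|^{0.495}.
\end{equation}
Put $x'=x-\xi(t)$.

\begin{lem}\label{L2}
If $k\ge c_0\log K$, then $D(v',x',\theta^k)\le\theta^{-0.03k}E_{0.98k}$.
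\end{lem}

\begin{proof}
Let $r=\theta^k$ and $\rho=r^{0.98}$. For $s\in(t-r^2,t)$ with $s\ge0$, we have $r+|\xi(s)-\xi(t)|\le2Kr^{0.99}\le\rho$. Thus $B_r(x')+\xi(s)\subset B_\rho(x)$. By \eqref{LINK}, \eqref{HO} and \eqref{C0},
$$D(v',x',r)\le r^{-1}\|w\|_{L^2L^3(Q_\rho)}+CKr\le C(\rho/r)E(\rho)\le r^{-0.03}E(\rho).$$
\end{proof}

The main result of this section is the widening of quiet intervals.

\begin{prp}\label{P1}
Let $a\ge c_0\log K$ and $30a\le b\le\infty$. Suppose that every real $k\in[a,b]$ is quiet for $(v,x)$. Then every real $k\in[2.2a,2.7b]$ is quiet for $(v',x')$. Moreover,
\begin{equation}\label{W1}
\Phi_k\le\theta^{0.99k-2a}\quad(a\le k\le b),\qquad D(v',x',\theta^k)\le\theta^{0.94k-2a}\quad(a\le0.98k\le b).
\end{equation}
\end{prp}

\begin{proof}
Let $a\le k\le b$. Start from the bound on $\Phi_a$ in \eqref{TRIV}, apply \eqref{DEC} $\lfloor k-a\rfloor$ times, and use \eqref{TRIV} for the remaining fraction of a step. With \eqref{C0}, this gives
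$$\Phi_k\le CK^2\theta^{-a}\theta^{0.99(k-a)}\le\theta^{0.99k-2a}.$$
The second bound in \eqref{W1} follows from Lemma \ref{L2}, since $0.99\cdot0.98-0.03\ge0.94$.

Now let $2.2a\le k\le2.7b$. If $0.98k\le b$, then $k$ is quiet by \eqref{W1}, because $0.94k-2a\ge0.068a\ge7$. If $0.98k>b$, then Lemma \ref{L2} and the first bound in \eqref{TRIV} give
$$D(v',x',\theta^k)\le\theta^{-0.03k}\,\theta^{-(0.98k-b)/2}\,\theta^{0.99b-2a}=\theta^{1.49b-0.52k-2a}.$$
The exponent is at least $0.086b-2a\ge0.58a\ge7$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\textbf{(a) All fine scales are quiet.} Let $m\ge m_0$ and let $n\in[m,5m/4]$ be an anchor. Apply Proposition \ref{P1} to the triples with indices $n,n-1,\dots$ in turn. This is allowed by \ref{A2} and the bounds on $K_{n-i}$ in \ref{A3}. It shows that every $k\in[2.2^ia,\,30\cdot2.7^ia]$ is quiet for $(v_{n-i},x_{n-i})$.

Take $i=n-1$. Since $2.2^{5/4}<2.7$ and $2.7^2<30$, the resulting interval contains $[2.7^ma,2.7^{m+1}a]$. Taking the union over $m\ge m_0$, we find that every $k\ge a_1:=2.7^{m_0}a$ is quiet for $(v_1,x_1)$.

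An anchor in $[m_0,5m_0/4]$ also gives $c_0\log K_j\le a_1$ for $j=0,1$. We apply Proposition \ref{P1} with $b=\infty$, first to the triple with index $1$ and then to the triple with index $0$. For the latter we obtain
$$D(v_0,x,\theta^k)\le\theta^{0.94k-2a_1},\qquad E_k\le\theta^{0.99k-4.4a_1},\qquad k\ge2.2a_1.$$
By \eqref{HO},
\begin{equation}\label{MOR}
\iint_{Q_r(x)}|v_0||w_0|\le Cr^{4.93}\theta^{-6.4a_1},\qquad r\le r_0:=\theta^{2.2a_1}.
\end{equation}

\textbf{(b) The pointwise bound.} The operator $\e^{s\DD}\Pi\,{\rm div}$ is convolution on $\R^3$ with a kernel bounded by $C(\sqrt s+|y|)^{-4}$; see \cite[Chapter 11]{Le}. Also $\|\e^{s\DD}\Pi F\|_{L^\infty}\le C(1+s^{-1/4})\|F\|_{L^6}$ on $\T^3$. Viewing all fields as periodic on $\R^3$, we get from Duhamel's formula
$$|w_0(t,x)|\le C\int_0^t\!\!\int_{\R^3}\frac{|v_0||w_0|(s,y)}{(\sqrt{t-s}+|x-y|)^4}\,\d y\,\d s+C(1+T)K_0.$$
By \eqref{MOR}, the shells $Q_{\theta^jr_0}(x)\setminus Q_{\theta^{j+1}r_0}(x)$, $j\ge0$, contribute at most
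$$C\theta^{-6.4a_1}\sum_{j\ge0}(\theta^jr_0)^{0.93}\le C\theta^{-6.4a_1}.$$
Outside $Q_{r_0}(x)$, the sum of the kernel over all periods is at most $Cr_0^{-4}$. So this region contributes at most $CTK_0^2r_0^{-4}$. By \eqref{C0}, $|w_0(t,x)|\le C(1+T)\theta^{-9a_1}$, which proves the theorem.\qed

\section{Proof of Theorem \ref{T2}}\label{S4}

Fix $T>0$ and let $\X=C([0,T];H^3)$. In this section constants may depend on $T$, $\varphi$, $f$ and $(\sigma_i)$. The Stokes solution
$$z(t)=\e^{t\DD}\varphi+\int_0^t\e^{(t-s)\DD}\big(f(s)\,\d s+\d Z(s)\big)$$
is a Gaussian random variable in $\X$, by \ref{B1} and \cite[Chapter 5]{DZ}. For $v\in\X$, the linear equation
\begin{equation}\label{LIN}
\d u+\Pi(v\cdot\nn u)\,\d t=(\DD u+f)\,\d t+\d Z,\qquad u(0)=\varphi,
\end{equation}
is equivalent to $u(t)=z(t)-\int_0^t\e^{(t-s)\DD}\Pi(v\cdot\nn u)\,\d s$. For integers $j\ge2$ and $0<s\le T$,
\begin{equation}\label{ALG}
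\|\e^{s\DD}\Pi(v\cdot\nn u)\|_{H^{j+1}}\le C_js^{-1/2}\|v\|_{H^j}\|u\|_{H^{j+1}}.
\end{equation}
Hence this linear Volterra equation has a unique solution $u=S(v,z)\in\X$, and $S$ is continuous and non-anticipating. Let $\K(v,\cdot)$ be the law of $S(v,z)$. Then $\K$ is a Feller kernel, and solutions of \eqref{DD} on $[0,T]$ correspond to its invariant probability measures.

Since $v$ is divergence-free, It\^o's formula for $\|u\|_{L^2}^2$ and the BDG inequality give
\begin{equation}\label{MOM}
\sup_{v\in\X}\E\big(2+\|S(v,z)\|_\EE+\|z\|_\X\big)^8<\infty.
\end{equation}
We also use a standard consequence of Girsanov's theorem; see \cite[Appendix A]{BKS}. Let $g$ be an adapted process with values in the span of finitely many forced modes, and let $u^g$ solve \eqref{LIN} with $f+g$ in place of $f$. With $\sigma^{-1}e_i=\sigma_i^{-1}e_i$, the relative entropy satisfies
\begin{equation}\label{ENT}
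{\rm Ent}\big(\L_{u^g}\,|\,\K(v,\cdot)\big)\le\frac12\,\E\|\sigma^{-1}g\|_{L^2L^2}^2.
\end{equation}
Let $\pi$ be the orthogonal projection onto the forced modes, and $\pi_\Lambda$ the projection onto those with $\lambda_i\le\Lambda$. The first two lemmas produce anchors.

\begin{lem}\label{L3}
Suppose that all non-constant modes are forced. There is $R>0$ such that, for every $\delta>0$,
$$\inf_{v\in\X}\K\big(v,\{u:\|u\|_\EE\le R,\ \|\pi u\|_{L^2L^3}\le\delta\}\big)>0.$$
\end{lem}

\begin{proof}
Let $u$ solve \eqref{LIN} with the additional feedback force $g=-\Lambda\pi_\Lambda u$. Since
$$\|\nn u\|_{L^2}^2+\Lambda\|\pi_\Lambda u\|_{L^2}^2\ge\Lambda\|\pi u\|_{L^2}^2,$$
It\^o's formula gives $\E\|u\|_\EE^2+\Lambda\E\|\pi u\|_{L^2L^2}^2\le C$, with $C$ independent of $v$ and $\Lambda$. By interpolation, $\E\|\pi u\|_{L^2L^3}^2\le C\Lambda^{-1/2}$. Choose $R$, and then $\Lambda=\Lambda(\delta)$, so that $u$ lies in the stated set $A$ with probability at least $1/2$.

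The right side of \eqref{ENT} is at most a number $M$ independent of $v$. The entropy inequality $\mu(A)\log(1/\nu(A))\le{\rm Ent}(\mu|\nu)+\log2$ now gives $\K(v,A)\ge\e^{-2M}/4$.
\end{proof}

\begin{lem}\label{L4}
Assume \ref{B2}, and let
$$\A_{R,\delta}=\big\{u\in\X:\ \|u\|_\EE\le R,\ \|(|u|-R)^+\|_{L^2L^3}\le\delta\big\}.$$
For all large $R$ and every $\delta>0$, we have $\inf_{v\in\X}\K^3(v,\A_{R,\delta})>0$.
\end{lem}

\begin{proof}
If all non-constant modes are forced, then $u-\pi u$ is constant in space and bounded by $\|u\|_\EE$, so Lemma \ref{L3} applies. Suppose instead that the constant modes are forced. We use averaging by a fast uniform flow.

Let $u^0=v$, and for $i=1,2,3$ let $u^i$ solve \eqref{LIN} with drift $u^{i-1}$ and independent noises $Z^i$. Fix $\omega\in\R^3$ with rationally independent coordinates, and put $h_j(t)=jt\omega$ for integers $j\ge1$. Both $0$ and $h_j$ belong to the support of $Z$ in $\X$. By \eqref{MOM}, for a fixed large $R_0$ the event
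\begin{equation}\label{EV}
\|u^1\|_\EE\le R_0,\qquad\|Z^2-h_j\|_\X\le j^{-2},\qquad\|Z^3\|_\X\le j^{-2}
\end{equation}
has probability bounded below by a positive number independent of $v$. It suffices to show that, for some $j$, \eqref{EV} implies $u^3\in\A_{R,\delta}$. Suppose not, and for each $j$ take paths $u^i_j,Z^i_j$ that satisfy the equations and \eqref{EV}, with $u_j^3\notin\A_{R,\delta}$.

Consider solutions of
\begin{equation}\label{DET}
\pp_ty+\Pi(b\cdot\nn y)=\DD y+\Pi F,\qquad y(0)=\varphi,\qquad{\rm div}\,b=0.
\end{equation}
They satisfy $\|y\|_\EE\le C(1+\|F\|_{L^2L^2})$. If $b$ is bounded in $\EE$ and $F$ in $L^2L^2$, then $\pp_ty$ is bounded in $L^2H^{-2}$. By the Aubin--Lions lemma, $y$ then ranges in a relatively compact subset of $L^2L^3$.

The field $u_j^2-Z_j^2$ solves \eqref{DET} with $b=u_j^1$ and $F=f+\DD Z_j^2-u_j^1\cdot\nn Z_j^2$. These forces are bounded, because $\nn h_j=0$. So $b_j:=u_j^2-h_j$ is bounded in $\EE$, and along a subsequence $b_j\to b$ in $L^2L^2$. Similarly, $y_j:=u_j^3-Z_j^3$ solves \eqref{DET} with drift $b_j+h_j$ and force
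$$f_j=f+\DD Z_j^3-(b_j+h_j)\cdot\nn Z_j^3\longrightarrow f\quad\text{in }L^2L^2.$$
In particular, $\limsup_j\|u_j^3\|_\EE\le C(1+\|f\|_{L^2L^2})$.

Let a hat denote composition with $(t,x)\mapsto(t,x+jt^2\omega/2)$, and let a bar denote the spatial mean. Then $\hat y_j$ solves \eqref{DET} with drift $\hat b_j$ and force $\hat f_j$. For $l\in\Z^3\setminus\{0\}$ we have $l\cdot\omega\ne0$. So the Riemann--Lebesgue lemma, applied to each Fourier coefficient, gives $\hat b_j\to\bar b$ and $\hat f_j\to\bar f$ weakly in $L^2L^2$. Along a further subsequence, $\hat y_j\to y$ strongly in $L^2L^3$. The limit is a weak solution of
$$\pp_ty+\bar b(t)\cdot\nn y=\DD y+\bar f(t),\qquad y(0)=\varphi.$$
Solving for the Fourier coefficients shows that $y(t)$ is a translate of $\e^{t\DD}\varphi+\int_0^t\bar f$. Hence $|y|\le\|\varphi\|_{L^\infty}+\int_0^T|\bar f|$.

Let $R$ exceed both this bound and $C(1+\|f\|_{L^2L^2})$. Then $u_j^3\in\A_{R,\delta}$ for large $j$ in the subsequence, a contradiction.
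\end{proof}

\begin{prp}\label{P2}
Assume \ref{B2}. The measures $\mu_N=\K^N(0,\cdot)$, $N\ge0$, are tight on $\X$, and
\begin{equation}\label{TN}
\sup_{N\ge0}\mu_N\big(\|u\|_\X>\rho\big)\le C(\log\log\rho)^{-6},\qquad\rho\ge16.
\end{equation}
\end{prp}

\begin{proof}
\textbf{(a) The chain.} Let $z_0,\dots,z_{N-1}$ be independent copies of $z$. Put $u_n=z_n=0$ for $n\ge N$, and $u_n=S(u_{n+1},z_n)$ for $n<N$. Then $u_n$ has law $\mu_{(N-n)^+}$. Let $\G_n=\sigma(z_j:j\ge n)$ and $Y_n=2+\|u_n\|_\EE+\|z_n\|_\X$. By \eqref{MOM}, $\E(Y_n^8|\G_{n+1})\le C$. Set
$$v_n=u_{n+1},\qquad w_n=u_n-z_n,\qquad F_n=-u_{n+1}\cdot\nn z_n,\qquad K_n=C_1(1+\|u_{n+1}\|_\EE)Y_n.$$
Since $H^3\subset W^{1,\infty}$, conditions \ref{A1} and \ref{A2} hold with $\xi=0$ for a suitable $C_1\ge1$.

\textbf{(b) Anchors.} Take $R\ge2$ as in Lemma \ref{L4}, and so large that, by Markov's inequality,
\begin{equation}\label{YR}
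\P\big(Y_{n-i}\le2^iR\text{ for }0\le i\le n\,\big|\,\G_{n+1}\big)\ge\tfrac12,\qquad n\ge0.
\end{equation}
Suppose that $u_{n+1}\in\A_{R,\delta}$ and that the event in \eqref{YR} occurs. Then $K_{n-i}\le2C_1R^24^i$, and for all $(t,x)$,
$$D(v_n,x,\theta^k)\le CR\theta^k+\delta\theta^{-k}.$$
Choose $a\ge c_0\log(2C_1R^2)+2c_0$ with $CR\theta^a\le\theta^8$, and then $\delta=\theta^{30a+8}$. With these choices $n$ is an anchor for all $(t,x)$ simultaneously. Let $\kappa>0$ be the infimum in Lemma \ref{L4}.

Given $m\ge2$, let $\ell=\lceil\log_2m\rceil$. For $n\in[m,5m/4]$, put
$$\Omega_n=\big\{u_{n+1}\in\A_{R,\delta},\ Y_{n-i}\le2^iR\text{ for }0\le i\le\ell\big\}\in\G_{n-\ell}.$$
Then $\P(\Omega_n|\G_{n+4})\ge\kappa/2$, except possibly for $n\in\{N-3,N-2\}$. Consider the indices $n=m+j(\ell+4)\le5m/4$, of which at most one is exceptional. Successive conditioning shows that none of these events occurs with probability at most $(1-\kappa/2)^{m/(4\ell+16)-1}$.

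Outside an event of probability $Cm^{-7}$, we also have $Y_j\le m\le2^\ell$ for all $j\le2m$. In that case $\Omega_n$ implies that $n$ is an anchor. So $[m,5m/4]$ contains an anchor common to all $(t,x)$ with probability at least $1-Cm^{-7}$.

\textbf{(c) Bounds.} By (b), \ref{A3} holds for all $(t,x)$ with one random $m_0$ such that $\P(m_0>m)\le Cm^{-6}$. Theorem \ref{T1} and \eqref{MOM} give
\begin{equation}\label{TI}
\sup_N\mu_N\big(\|u\|_{L^\infty L^\infty}>\rho\big)\le C(\log\log\rho)^{-6}.
\end{equation}
We have $\pp_tw_n-\DD w_n=-\Pi\,{\rm div}(u_{n+1}\otimes u_n)$. The energy estimate for the heat equation and the usual product estimate give, for $j=1,2,3$,
$$\|w_n\|_{L^\infty H^j}+\|w_n\|_{L^2H^{j+1}}\le C\big(\|u_{n+1}\|_{L^\infty L^\infty}\|u_n\|_{L^2H^j}+\|u_n\|_{L^\infty L^\infty}\|u_{n+1}\|_{L^2H^j}\big).$$
Using these three bounds in turn, we get
$$\|u_0\|_\X\le C\max_{n\le3}\big(Y_n+\|u_n\|_{L^\infty L^\infty}\big)^4.$$
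So \eqref{TN} follows from \eqref{TI}. Finally, the smoothing of the heat semigroup gives
$$\|w_0\|_{C^{1/8}([0,T];H^{7/2})}\le C\|\Pi(u_1\cdot\nn u_0)\|_{L^\infty H^2}\le C\|u_1\|_\X\|u_0\|_\X.$$
The space on the left embeds compactly in $\X$, and for $N\ge1$ the law of $z_0$ is fixed. This proves tightness.
\end{proof}

\begin{proof}[Proof of \ref{i} and \ref{ii} in Theorem \ref{T2}]
Since $S$ is non-anticipating, $\K$ is also a Feller kernel on $C([0,\infty);H^3)$. Proposition \ref{P2} holds for every $T$, so the measures $\K^N(0,\cdot)$ are tight on that space. By the Krylov--Bogoliubov argument, a limit point $\mu$ of their Ces\`aro means is invariant. Take $\tilde u$ with law $\mu$, independent of $Z$, and put $u=S(\tilde u,z)$. This is a solution, and \eqref{TAIL} follows from \eqref{TN} and the portmanteau theorem.

For \ref{ii}, suppose that $u\in C([0,\infty);H^j)$ almost surely. Then the same holds for $\tilde u$. Since $z\in C([0,\infty);H^{j+1})$, estimate \eqref{ALG} shows that $u=S(\tilde u,z)$ lies in this space too. The claim follows by induction.
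\end{proof}

\begin{proof}[Proof of \ref{iii} in Theorem \ref{T2}]
We use a generalized coupling in the sense of \cite{BKS}. Let $d(v,v')=\|v-v'\|_{L^2L^2}$ and $\alpha=1/(2+12\gamma)$.

\textbf{(a) One step.} Let $\eta>0$ be small, and let $(v,v')$ be a coupling of $\mu_N$ with a probability measure $\nu$ on $\X$. We claim that $\mu_{N+1}$ and $\nu\K$ have a coupling under which $d>\eta^{1+\alpha}$ has probability at most
\begin{equation}\label{CP}
\P\big(d(v,v')>\eta\big)+\epsilon(\eta),\qquad\epsilon(\eta):=C\eta^{1/2}+C(\log\log\eta^{-\alpha})^{-6}.
\end{equation}
Take $Z$ independent of $(v,v')$, and let $u=S(v,z)$. Put $\Lambda=\eta^{-6\alpha}$ and
$$G=\Pi\big((v'-v)\cdot\nn u\big),\qquad g(t)=1_{\{d(v,v')\le\eta,\ \|u(t)\|_{H^3}\le\eta^{-\alpha}\}}\pi_\Lambda G(t).$$
Let $u'$ solve \eqref{LIN} with drift $v'$, force $f+g$ and the same noise. By \ref{B3},
$$\|\sigma^{-1}g\|_{L^2L^2}^2\le C\Lambda^{2\gamma}\eta^{2-2\alpha}=C\eta.$$
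We apply \eqref{ENT} and Pinsker's inequality conditionally on $(v,v')$. They show that the total variation distance between $\L_{u'}$ and $\nu\K$ is at most $C\eta^{1/2}$.

On the event $\{d(v,v')\le\eta,\ \|u\|_\X\le\eta^{-\alpha}\}$, the difference $y=u'-u$ solves
$$\pp_ty+\Pi(v'\cdot\nn y)=\DD y-(I-\pi_\Lambda)G,\qquad y(0)=0.$$
Since $|\langle(I-\pi_\Lambda)G,y\rangle|\le\Lambda^{-1/2}\|G\|_{L^2}\|\nn y\|_{L^2}$, the energy identity gives
$$d(u,u')\le C\Lambda^{-1/2}\eta^{1-\alpha}=C\eta^{1+2\alpha}\le\eta^{1+\alpha}.$$
Now use \eqref{TN}, and glue $(u,u')$ to a maximal coupling of $\L_{u'}$ and $\nu\K$. This proves \eqref{CP}.

\textbf{(b) Iteration.} Let $\phi:\X\to[0,1]$ be $1$-Lipschitz for $d$. We iterate \eqref{CP} from the pair $(0,v)$, with $\eta_j=\eta^{(1+\alpha)^j}$, to obtain
$$\sup_{N\ge0}\ \sup_{d(v,0)\le\eta}|\K^N\phi(v)-\K^N\phi(0)|\le\eta+\sum_{j\ge0}\epsilon(\eta_j)=:\varpi(\eta).$$
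Since $\log\log\eta_j^{-\alpha}=\log\log\eta^{-\alpha}+j\log(1+\alpha)$, we have $\varpi(\eta)\to0$ as $\eta\to0$.

Under \ref{B3} we have $\pi=I$. So Lemma \ref{L3} gives $\K(v,\{d(\cdot,0)\le\eta\})\ge\kappa_\eta>0$ for all $v$. The oscillation $o_N$ of $\K^N\phi$ over $\X$ therefore satisfies
$$o_{N+1}\le(1-\kappa_\eta)o_N+2\kappa_\eta\varpi(\eta).$$
Thus $\limsup_No_N\le2\varpi(\eta)$ for all small $\eta$, and $o_N\to0$. Hence any two invariant measures agree on all such $\phi$. They are equal, because the Borel sets of $\X$ are generated by the $d$-continuous functionals $u\mapsto\int_0^t\langle u(s),e_i\rangle\,\d s$. So $\L_{\tilde u}$ is determined on every $[0,T]$. It determines the law of $(u,\tilde u,Z)$, since $\tilde u$ is independent of $Z$ and $u=S(\tilde u,z)$.
\end{proof}

\begin{proof}[Proof of \ref{iv} in Theorem \ref{T2}]
Let $y=u-U$ and $\tilde y=\tilde u-U$. These have the same law, and $\E\|y\|_\EE^2<\infty$ by \eqref{MOM}. By It\^o's formula,
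$$\d\|y\|_{L^2}^2+2\|\nn y\|_{L^2}^2\,\d t=\Big(2\langle\tilde y\cdot\nn y,U\rangle+\sum_i\sigma_i^2\Big)\d t+2\langle y,\d Z\rangle.$$
Hence
$$\E\|y(t)\|_{L^2}^2\le T\sum_i\sigma_i^2+\int_0^t\|U(s)\|_{L^\infty}^2\,\E\|y(s)\|_{L^2}^2\,\d s,$$
and Gr\"onwall's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Translations are isometries of every $H^j$. So \eqref{ALG} and the contraction principle give a unique maximal solution. The product estimate gives
$$\frac{\d}{\d t}\|u\|_{H^3}^2\le C\big(1+\|u\|_{L^\infty}^2\big)\|u\|_{H^3}^2+C\|f\|_{H^2}^2.$$
Hence, if $\tau<\infty$, then $u$ is unbounded on $[0,\tau)\times\T^3$. We suppose that $\tau<\infty$ and that one coordinate of $\xi(\tau)$, say $\xi_1(\tau)$, is irrational, and we show that $u$ is bounded.

\textbf{(a) The chain.} Let $z$ be the Stokes solution of Section \ref{S4} with $Z=0$. Put
$$v(s,y)=u(s,y+\xi(s)),\qquad w=u-z,\qquad F=-v\cdot\nn z.$$
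For $t<\tau$, the constant sequence $(v_n,w_n,F_n)=(v,w,F)$ satisfies \ref{A1} and \ref{A2} on $[0,t]$. By the energy identity, we may take $K_n=K$ independent of $n$ and $t$.

Let $a\ge c_0\log K$ be a large integer, to be chosen in terms of $K$ alone. Since $\xi_1(\tau)$ is irrational, there is a reduced fraction $l/q$ with $q\ge\theta^{-30a}$ such that
\begin{equation}\label{DIO}
|\xi_1(t)-l/q|<q^{-2}
\end{equation}
for $t=\tau$. By continuity, \eqref{DIO} holds on some interval $[t_0,\tau]$ with $0<t_0<\tau$. Fix $t\in[t_0,\tau)$ and $x\in\T^3$, and let $x_n=x+n\xi(t)$.

\textbf{(b) Averaging along the orbit.} Let $J$ be a set of $q$ consecutive positive integers, and let $1/q\le r\le1/4$. Let $\Sigma_n\subset\T^3$ be the slab of points whose first coordinate is within $r$ of that of $x_n$. By \eqref{DIO}, the first coordinates of the points $x_n$, $n\in J$, are obtained by moving each of $q$ equally spaced points by less than $1/q$. So each point of $\T^3$ lies in at most $2qr+3\le5qr$ of these slabs.

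For $g\in H^1$, the one-dimensional inequality $\sup_{y_2}|g|^2\le\int_0^1(|g|^2+2|g||\pp_2g|)\,\d y_2$ gives
$$\|g\|_{L^2(B_r(x_n))}^2\le Cr\|g\|_{L^2(\Sigma_n)}\|g\|_{W^{1,2}(\Sigma_n)}.$$
Combining this with the H\"older and Sobolev inequalities on $B=B_r(x_n)$, we find
$$\|g\|_{L^3(B)}^2\le C\|g\|_{L^2(B)}\big(\|\nn g\|_{L^2(B)}+r^{-1}\|g\|_{L^2(B)}\big)\le C\|g\|_{L^2(\Sigma_n)}\|g\|_{W^{1,2}(\Sigma_n)}.$$
We sum over $J$ and use the Cauchy--Schwarz inequality to obtain
$$\frac1q\sum_{n\in J}D(v,x_n,r)^2\le\frac{CK}r\int_{t-r^2}^t\|v(s)\|_{H^1}\,\d s.$$
The functions $\chi_k=\theta^{-k}1_{(t-\theta^{2k},t)}$ satisfy $\langle\chi_k,\chi_{k'}\rangle_{L^2(\R)}=\theta^{|k-k'|}$. Hence $\|\sum_{k=1}^{30a}\chi_k\|_{L^2(\R)}\le C\sqrt a$, and
$$\frac1q\sum_{n\in J}\sum_{k=1}^{30a}D(v,x_n,\theta^k)^2\le CK^2\sqrt a.$$
So there is $n\in J$ for which at most $M=CK^2\sqrt a$ of the integers $1,\dots,30a$ fail to be quiet for $(v,x_n)$. Here $C$ is absolute.

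\textbf{(c) Anchors.} At the point $x_n$, use \eqref{DEC} at the quiet integers and \eqref{TRIV} at the others. For real $k\in[1,30a]$, this gives
$$\Phi_k\le CK^2\theta^{0.99k-3M}\le\theta^{0.99k-a/2},$$
provided that $a$ is large in terms of $K$. By Lemma \ref{L2},
$$D(v,x_{n-1},\theta^k)\le\theta^{0.94k-a/2}\le\theta^7,\qquad a\le k\le30a.$$
Thus $n-1$ is an anchor. Taking $J=\{m+1,\dots,m+q\}$, we see that \ref{A3} holds with $m_0=4q$. Theorem \ref{T1} now gives
$$|u(t,x)|\le|z(t,x)|+(1+\tau)\exp(C\,3^{4q}a),\qquad t\in[t_0,\tau),\ x\in\T^3.$$
So $u$ is bounded on $[0,\tau)\times\T^3$, a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{Ag} A. Agresti, \emph{On the absence of blow-up in the 3D Navier--Stokes equations with transport noise,} arXiv:2607.15140.

\bibitem{Ba} M. Bagnara, \emph{A suitable nonlinear Stratonovich noise prevents blow-up in the Euler equations and other SPDEs,} arXiv:2312.10446.

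\bibitem{BMX} M. Bagnara, M. Maurelli, F. Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations,} arXiv:2305.09852.

\bibitem{BZZ} Z. Brze\'zniak, S. Zhang, G. Zhou, \emph{Global existence and stability of 3D stochastic NSEs in bounded and unbounded domains driven by a special multiplicative Wiener process,} arXiv:2609.08284.

\bibitem{BKS} O. Butkovsky, A. Kulik, M. Scheutzow, \emph{Generalized couplings and ergodic rates for SPDEs and other Markov models,} Ann. Appl. Probab. 30 (2020), 1--39.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations,} Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions,} 2nd ed., Cambridge University Press, 2014.

\bibitem{DFI} N. Detering, J.-P. Fouque, T. Ichiba, \emph{Directed chain stochastic differential equations,} Stochastic Process. Appl. 130 (2020), 2519--2551.

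\bibitem{DHL} T. D. Drivas, D. D. Holm, J.-M. Leahy, \emph{Lagrangian averaged stochastic advection by Lie transport for fluids,} J. Stat. Phys. 179 (2020), 1304--1342.

\bibitem{Fl} F. Flandoli, \emph{Random Perturbation of PDEs and Fluid Dynamic Models,} Lecture Notes in Mathematics 2015, Springer, 2011.

\bibitem{FL} F. Flandoli, D. Luo, \emph{High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations,} Probab. Theory Related Fields 180 (2021), 309--363.

\bibitem{FR} F. Flandoli, M. Romito, \emph{Partial regularity for the stochastic Navier--Stokes equations,} Trans. Amer. Math. Soc. 354 (2002), 2207--2241.

\bibitem{GV} N. Glatt-Holtz, V. Vicol, \emph{Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise,} Ann. Probab. 42 (2014), 80--145.

\bibitem{GY} S. Goodchild, H. Yang, \emph{Local well-posedness of a nonlocal Burgers' equation,} Involve 9 (2016), 67--82.

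\bibitem{Ku} I. Kukavica, \emph{On partial regularity for the Navier--Stokes equations,} Discrete Contin. Dyn. Syst. 21 (2008), 717--728.

\bibitem{LR} Z. Lei, X. Ren, \emph{A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing,} arXiv:2611.41379.

\bibitem{Le} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier--Stokes Problem,} Chapman \& Hall/CRC, 2002.

\bibitem{OAI} OpenAI, \emph{Finite time blowup for Navier--Stokes,} manuscript, September 2026.

\bibitem{RTW} P. Ren, H. Tang, F.-Y. Wang, \emph{Distribution-path dependent nonlinear SPDEs with application to stochastic transport type equations,} Potential Anal. 61 (2024), 379--407.

\end{thebibliography}
\end{document}
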